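\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\begin{document}

\title{Coupled K\"ahler-Einstein metrics without the Calabi-Yau theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hultgren and Witt Nystr\"om showed that when the canonical bundle is ample, each decomposition of $-c_1(X)$ into K\"ahler classes carries a unique coupled K\"ahler-Einstein metric. We give a short proof based on the maximum principle and linear elliptic theory. It does not use the Calabi-Yau theorem, a uniform estimate of Yau-Ko\l odziej type, or Evans-Krylov theory.
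\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$ with ample canonical bundle. By the theorem of Aubin and Yau \cite{Aubin,Yau}, there is a unique K\"ahler metric on $X$ with $\Ric\omega=-\omega$. This provides a preferred metric in one K\"ahler class only. To reach the other classes, Hultgren and Witt Nystr\"om \cite{HWN} introduced the following notion, which we state for the negative sign.

\begin{definition}
K\"ahler metrics $\omega_1,\ldots,\omega_k$ on $X$ form a \emph{coupled K\"ahler-Einstein} (cKE) $k$-tuple if
$$ \Ric\omega_i=-\sum_{j=1}^k\omega_j \qquad (1\leq i\leq k). $$
\end{definition}

The classes $[\omega_i]$ must then add up to $-c_1(X)$. Theorem~A of \cite{HWN} says that there is no other obstruction.

\begin{thmA}[Hultgren-Witt Nystr\"om]
Let $K_X$ be ample and let $\alpha_1,\ldots,\alpha_k$ be K\"ahler classes with sum $-c_1(X)$. Then there is exactly one cKE $k$-tuple $(\omega_i)$ with $\omega_i\in\alpha_i$ for every $i$.
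\end{thmA}

The original proof minimizes a Ding functional over finite energy potentials, following \cite{BBGZ}, and then applies the regularity theory for weak solutions. Takahashi \cite{Takahashi} obtained the metrics as limits of an iteration which decreases this functional, and Aoi and Nakamura \cite{AN} recently gave a dual variational description. The simplest proof we know of, and the closest to ours, is Pingali's proof by the continuity method \cite{Pingali}. It rests on three substantial theorems about the Monge-Amp\`ere equation: the Calabi-Yau theorem \cite{Yau}, the uniform estimate of Ko\l odziej or B\l ocki \cite{Kolodziej,Blocki}, and Wang's estimate of Evans-Krylov type \cite{Wang}.

The purpose of this note is to show that none of the three is needed. We quote no theorem on nonlinear equations, not even the case $k=1$. Theorem~A will be deduced from a statement in which the classes are unconstrained.

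\begin{thmAp}
Let $\theta_1,\ldots,\theta_k$ be K\"ahler forms and $\mu$ a smooth positive volume form on a compact connected complex manifold $X$, and put $V_i=\int_X\theta_i^n$. Then there are smooth real functions $\phi_1,\ldots,\phi_k$ such that
\begin{equation}\label{eq:MA}
\theta_i+dd^c\phi_i>0,\qquad (\theta_i+dd^c\phi_i)^n=V_i\,e^{\phi_1+\cdots+\phi_k}\mu \qquad (1\leq i\leq k).
\end{equation}
They are unique up to adding constants whose sum is zero.
\end{thmAp}

The simplification comes from the choice of path. Pingali fixes the classes and multiplies the exponent in \eqref{eq:MA} by a parameter $t$. His system at $t=0$ consists of $k$ Calabi-Yau equations, so both the Calabi-Yau theorem and its uniform estimate enter the proof. We keep the coefficient of each $\phi_j$ equal to one and move the classes instead, until all the $\theta_i$ coincide and zero is a solution. The uniform estimate then takes a few lines: Green's formula bounds all the potentials from above, and evaluating the $i$th equation at a minimum of $\phi_i$ bounds $\phi_i$ from below. What remains is essentially the textbook proof of the Aubin-Yau theorem. The results of \cite{HWN} on Fano manifolds are not considered here.

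\subsection{Outline}
Section~\ref{sec:path} reduces Theorem~A to Theorem~A$'$ and introduces the path. Section~\ref{sec:estimates} contains the a priori estimates, and the proofs are completed in Section~\ref{sec:proof}.

The path, and its use in Lemma~\ref{lem:C0}, are the contribution of this note. The other ingredients are adapted from earlier work. The reduction to \eqref{eq:MA} is from \cite{HWN}, where the classes are also perturbed, near a K\"ahler-Einstein metric in the Fano case. The upper bound by Green's formula and Jensen's inequality, and the integrations by parts in Section~\ref{sec:proof}, appear in \cite{Pingali}. Pingali also notes that the maximum principle bounds one of his potentials from below. Lemma~\ref{lem:C2} is the computation of Aubin and Yau. Lemma~\ref{lem:C3} adapts Calabi's estimate \cite{Calabi} to a system, using the formulation of Phong, \v{S}e\v{s}um and Sturm \cite{PSS}; see \cite[Chapter~3]{Sz} for a single equation. Both lemmas are proved in full.

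\section{Continuity Formulation}\label{sec:path}

We write $dd^c=\sqrt{-1}\partial\bar\partial$. For $\omega=\sqrt{-1}g_{a\bar b}\,dz^a\wedge d\bar z^b$ we put $\Delta_\omega u=g^{a\bar b}u_{a\bar b}$ and $\Ric\omega=-dd^c\log\det g$, and $c_1(X)$ is normalized to be the class of $\Ric\omega$. The letters $i,j$ label the metrics and never denote coordinates. Given a $k$-tuple of functions $(\phi_i)$, we set
$$ f=\phi_1+\cdots+\phi_k. $$
We fix a K\"ahler form $\chi$ with $\int_X\chi^n=1$ and write $\mu=e^h\chi^n$.

\subsection{Reduction to Monge-Amp\`ere Equations}

In the setting of Theorem~A, choose K\"ahler forms $\theta_i\in\alpha_i$. By the $\partial\bar\partial$-lemma there is a smooth function $h$ with $dd^ch=\Ric\chi+\sum_j\theta_j$.

\begin{lem}\label{lem:reduction}
For this $h$, the cKE $k$-tuples in the classes $(\alpha_i)$ are exactly the $k$-tuples $(\theta_i+dd^c\phi_i)$ where $(\phi_i)$ is a smooth solution of \eqref{eq:MA}.
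\end{lem}

\begin{proof}
Any K\"ahler metrics $\omega_i\in\alpha_i$ can be written $\omega_i=\theta_i+dd^c\phi_i$, and then
$$ \Ric\omega_i+\sum_j\omega_j=dd^c\Big(f+h-\log\frac{\omega_i^n}{\chi^n}\Big). $$
So $(\omega_i)$ is cKE if and only if $\omega_i^n=c_ie^f\mu$ for constants $c_i>0$. Integration shows that $c_i/V_i$ is independent of $i$, and adding a constant to $\phi_1$ makes it equal to one.
\end{proof}

\subsection{Linear Theory}

Besides the $\partial\bar\partial$-lemma and the implicit function theorem, we use three standard facts.

\begin{itemize}
\item \emph{Green's formula} \cite[Chapter~4]{AubinBook}. There is a constant $C_\chi$ such that every smooth $u$ with $\Delta_\chi u\geq-K$, where $K\geq0$, satisfies $u\leq\int_Xu\,\chi^n+C_\chi K$.

\item \emph{Schauder estimates} \cite[Chapter~6]{GT}. Let $r\geq0$ and let $w\in C^{r+2,1/2}$ solve a uniformly elliptic equation $P^{a\bar b}w_{a\bar b}=G$ on a ball. On a smaller ball, $\|w\|_{C^{r+2,1/2}}$ is at most $C(\|G\|_{C^{r,1/2}}+\|w\|_{C^0})$. Here $C$ depends only on $r$, the balls, the ellipticity and a bound for $\|P\|_{C^{r,1/2}}$.

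\item \emph{The Fredholm alternative} \cite[Appendix]{Besse}. Let $L$ be a formally self-adjoint second order elliptic operator with smooth coefficients, acting on $\R^k$-valued functions on $X$. Then $L$ is an isomorphism from the $L^2$-orthogonal complement of $\ker L$ in $C^{2,1/2}$ onto its $L^2$-orthogonal complement in $C^{0,1/2}$.
\end{itemize}

\subsection{The Path}

From now on $\theta_i$ and $h$ are arbitrary, as in Theorem~A$'$. For $t\in[0,1]$ put
$$ \theta_{i,t}=(1-t)\chi+t\theta_i,\qquad V_{i,t}=\int_X\theta_{i,t}^n, $$
and consider the system
\begin{equation}\label{eq:path}
\omega_i:=\theta_{i,t}+dd^c\phi_i>0,\qquad \omega_i^n=V_{i,t}\,e^{f+th}\chi^n \qquad (1\leq i\leq k).
\end{equation}
At $t=1$ this is \eqref{eq:MA}, and at $t=0$ it is solved by $\phi_1=\cdots=\phi_k=0$. We look for solutions in $E^2$, where
$$ E^r=\Big\{(v_i)\in C^{r,1/2}(X,\R)^k:\ \int_Xv_1\chi^n=\cdots=\int_Xv_k\chi^n\Big\}. $$

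\begin{lem}\label{lem:smooth}
Every solution of \eqref{eq:path} in $E^2$ is smooth.
\end{lem}

\begin{proof}
This is the usual bootstrap. Suppose that all the $\phi_j$ are in $C^{r,1/2}$, with $r\geq2$. Locally $\omega_i=dd^cu$ with $u-\phi_i$ smooth, and $\log\det(u_{a\bar b})-f$ is smooth. A difference quotient $w$ of $u$ therefore solves $P^{a\bar b}w_{a\bar b}=G$, where $P$ is the average of the inverse matrix along the segment joining two values of $(u_{a\bar b})$, and $G$ is a difference quotient of a $C^{r,1/2}$ function. Uniformly in the step, $P$ is positive definite, $w$ is bounded, and $P,G$ are bounded in $C^{r-2,1/2}$. The Schauder estimates bound $w$ in $C^{r,1/2}$, so $\phi_i\in C^{r+1,1/2}$ for every $i$.
\end{proof}

\section{A Priori Estimates}\label{sec:estimates}

In this section $(\phi_i)\in E^2$ solves \eqref{eq:path} for some $t\in[0,1]$. We write $C$ for positive constants which depend only on $\chi$, $h$ and $\theta_1,\ldots,\theta_k$, and not on $t$ or on the solution. In particular $C^{-1}\chi\leq\theta_{i,t}\leq C\chi$ and $C^{-1}\leq V_{i,t}\leq C$.

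\subsection{The Potentials}

\begin{lem}\label{lem:C0}
We have $|\phi_i|\leq C$ for every $i$.
\end{lem}

\begin{proof}
Let $m$ be the common value of the integrals $\int_X\phi_j\chi^n$. Integrating \eqref{eq:path} gives $\int_Xe^{f+th}\chi^n=1$. By Jensen's inequality $km+t\int_Xh\chi^n\leq0$, so $m\leq C$. Since $\omega_j>0$ we have $\Delta_\chi\phi_j\geq-C$, and Green's formula gives $\phi_j\leq C$ for every $j$.

At a minimum point $x$ of $\phi_i$ we have $\omega_i\geq\theta_{i,t}$, so the $i$th equation gives $f(x)\geq-C$. Hence
\[ \min_X\phi_i=f(x)-\sum_{j\neq i}\phi_j(x)\geq-C. \qedhere \]
\end{proof}

\subsection{The Metrics}

Applying $dd^c\log$ to \eqref{eq:path} gives
\begin{equation}\label{eq:ricci}
\Ric\omega_i=\rho_t-\sum_j\omega_j,\qquad\text{where}\quad \rho_t=\Ric\chi-t\,dd^ch+\sum_j\theta_{j,t}.
\end{equation}
The form $\rho_t$ does not depend on the solution. Thus $\Ric\omega_i\leq C\chi$, and the next estimate can be carried out for one metric at a time.

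\begin{lem}\label{lem:C2}
We have $C^{-1}\chi\leq\omega_i\leq C\chi$ for every $i$.
\end{lem}

\begin{proof}
Write $\omega=\omega_i$, $\tau=\tr_\chi\omega$ and $\sigma=\tr_\omega\chi$. At a given point choose normal coordinates for $\chi$ in which the matrix $g$ of $\omega$ is diagonal, with entries $\lambda_a$. Differentiating $\tau=\chi^{a\bar b}g_{a\bar b}$ and $\log\det g$ twice gives
\begin{align*}
\Delta_\omega\tau&=\sum_{a,p}\frac{\partial_p\partial_{\bar p}g_{a\bar a}}{\lambda_p}+\sum_{a,p}\frac{\lambda_a}{\lambda_p}\,\partial_p\partial_{\bar p}\chi^{a\bar a},\\
\tr_\chi\Ric\omega&=-\sum_{a,p}\frac{\partial_a\partial_{\bar a}g_{p\bar p}}{\lambda_p}+Q,
\qquad\text{where}\quad Q=\sum_{a,p,q}\frac{|\partial_ag_{p\bar q}|^2}{\lambda_p\lambda_q}.
\end{align*}
The numbers $\partial_p\partial_{\bar p}\chi^{a\bar a}$ are components of the curvature of $\chi$, and $\partial_p\partial_{\bar p}g_{a\bar a}=\partial_a\partial_{\bar a}g_{p\bar p}$ because $\omega$ is closed. Adding the two identities and using $\Ric\omega\leq C\chi$ and $\tau\sigma\geq1$, we obtain
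\begin{equation}\label{eq:trace}
\Delta_\omega\tau\geq Q-C\tau\sigma.
\end{equation}
Closedness also gives $\partial_p\tau=\sum_a\partial_ag_{p\bar a}$. By the Cauchy-Schwarz inequality,
$$ \sum_p\frac{|\partial_p\tau|^2}{\lambda_p}\leq\tau\sum_{a,p}\frac{|\partial_ag_{p\bar a}|^2}{\lambda_p\lambda_a}\leq\tau Q, $$
and so $\Delta_\omega\log\tau\geq-C\sigma$. Moreover $\Delta_\omega\phi_i=n-\tr_\omega\theta_{i,t}\leq n-\sigma/C$. For a large uniform constant $A$ it follows that
$$ \Delta_\omega(\log\tau-A\phi_i)\geq\sigma-An. $$

By \eqref{eq:path} and Lemma~\ref{lem:C0}, $C^{-1}\leq\lambda_1\cdots\lambda_n\leq C$ everywhere. At a maximum point of $\log\tau-A\phi_i$ we have $\sigma\leq An$. There the $\lambda_a$ are bounded from below, hence also from above. Since $\phi_i$ is bounded, $\tau\leq C$ on all of $X$. The lower bound for the product now bounds each $\lambda_a$ from below.
\end{proof}

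\subsection{The Connections}

Let $\hat\nabla$ and $\hat R$ be the Levi-Civita connection and the curvature of $\chi$. By Lemma~\ref{lem:C2}, the norms defined by $\chi,\omega_1,\ldots,\omega_k$ are uniformly equivalent.

\begin{lem}\label{lem:C3}
We have $|\hat\nabla\omega_i|\leq C$ for every $i$.
\end{lem}

\begin{proof}
Put $M=1+\max_j\max_X|\hat\nabla\omega_j|_{\omega_j}^2$, where we take derivatives of type $(1,0)$; those of type $(0,1)$ are their conjugates. Fix $i$ and keep the notation of the previous proof. Let $\nabla$ and $R$ be the connection and the curvature of $\omega$, and put
$$ T^c_{ab}=\Gamma^c_{ab}-\hat\Gamma^c_{ab}=g^{c\bar d}\hat\nabla_ag_{b\bar d},\qquad S=|T|_\omega^2=|\hat\nabla\omega|_\omega^2. $$
In the coordinates used above, $S=\sum|\partial_ag_{p\bar q}|^2/(\lambda_a\lambda_p\lambda_q)\leq CQ$. So \eqref{eq:trace} gives
\begin{equation}\label{eq:good}
\Delta_\omega\tau\geq S/C-C.
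\end{equation}

Since $R_{a\bar qb}{}^c=-\partial_{\bar q}\Gamma^c_{ab}$, we have $\nabla_{\bar q}T^c_{ab}=\hat R_{a\bar qb}{}^c-R_{a\bar qb}{}^c$. The Bianchi identity $\nabla_pR_{a\bar qb}{}^c=\nabla_aR_{p\bar qb}{}^c$ then yields
\begin{equation}\label{eq:bianchi}
g^{p\bar q}\nabla_p\nabla_{\bar q}T^c_{ab}=g^{p\bar q}\nabla_p\hat R_{a\bar qb}{}^c-g^{c\bar d}\nabla_a(\Ric\omega)_{b\bar d}.
\end{equation}
By \eqref{eq:ricci}, the tensors $\hat R$ and $\Ric\omega$ are bounded and their $\hat\nabla$-derivatives have norm at most $C\sqrt M$. As $\nabla-\hat\nabla$ is given by $T$, the norm of \eqref{eq:bianchi} is at most $C\sqrt M$. The same holds for $g^{p\bar q}\nabla_{\bar q}\nabla_pT$, which differs from \eqref{eq:bianchi} by three contractions of $\Ric\omega$ with $T$. In an $\omega$-unitary frame we therefore get
\begin{equation}\label{eq:bad}
\Delta_\omega S=\sum_p\Big(|\nabla_pT|^2+|\nabla_{\bar p}T|^2+\langle\nabla_p\nabla_{\bar p}T,T\rangle+\langle T,\nabla_{\bar p}\nabla_pT\rangle\Big)\geq-CM.
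\end{equation}

Fix one value of $C$ for which \eqref{eq:good}, \eqref{eq:bad} and $\tau\leq C$ hold for all $i$. At a maximum point of $S+2C^2\tau$ we have $0\geq-CM+2CS-2C^3$, that is, $S\leq M/2+C^2$. Hence $S\leq M/2+C^2+2C^3$ on all of $X$. This holds for every $i$, so $M\leq1+M/2+C^2+2C^3$, which bounds $M$.
\end{proof}

\section{Existence and uniqueness}\label{sec:proof}

Let $I$ be the set of $t\in[0,1]$ for which \eqref{eq:path} has a solution in $E^2$.

\begin{lem}\label{lem:open}
The set $I$ is open in $[0,1]$.
\end{lem}

\begin{proof}
For $t$ in a neighbourhood of $[0,1]$ and $\phi=(\phi_i)\in E^2$ define
$$ F_i(t,\phi)=\frac{(\theta_{i,t}+dd^c\phi_i)^n}{V_{i,t}\,\chi^n}-e^{f+th}. $$
By Stokes' theorem $\int_XF_i\,\chi^n=1-\int_Xe^{f+th}\chi^n$, which is independent of $i$. So $F=(F_i)$ is a smooth map with values in $E^0$. At a solution of \eqref{eq:path}, which is smooth by Lemma~\ref{lem:smooth}, its derivative in $\phi$ is the elliptic operator
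$$ (Lv)_i=e^{f+th}\Big(\Delta_{\omega_i}v_i-\sum_jv_j\Big). $$
The measure $\nu=e^{f+th}\chi^n$ is a constant multiple of each $\omega_i^n$. For arbitrary $v,w\in C^{2,1/2}(X,\R)^k$, integration by parts therefore gives
$$ -\sum_i\int_X(Lv)_i\,w_i\,\chi^n=\sum_i\int_X\operatorname{Re}\langle\partial v_i,\partial w_i\rangle_{\omega_i}\,\nu+\int_X\Big(\sum_jv_j\Big)\Big(\sum_jw_j\Big)\nu. $$
Thus $L$ is formally self-adjoint with respect to $\chi^n$. Taking $w=v$ shows that its kernel consists of the constant $k$-tuples with sum zero. The orthogonal complement of this kernel in $C^{r,1/2}$ is precisely $E^r$, so $L:E^2\to E^0$ is an isomorphism. The implicit function theorem gives zeros of $F$ for all nearby $t$, and the condition $\omega_i>0$ is open.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
The set $I$ contains $0$ and is open. To see that it is closed, take solutions for a convergent sequence of parameters in $I$. By Lemmas~\ref{lem:C2} and~\ref{lem:C3}, the functions $\Delta_\chi\phi_i$ are bounded in $C^1$. By Lemma~\ref{lem:C0} and the Schauder estimates, the $\phi_i$ are then bounded in $C^{2,1/2}$. A subsequence converges in $C^2$ to an element of $E^2$. The limit solves \eqref{eq:path}, positivity being preserved by Lemma~\ref{lem:C2}. Hence $1\in I$, and the solution at $t=1$ is smooth by Lemma~\ref{lem:smooth}.

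Now let $(\phi_i)$ and $(\tilde\phi_i)$ be two smooth solutions of \eqref{eq:MA}, with metrics $\omega_i,\tilde\omega_i$ and sums $f,\tilde f$. Put $u_i=\phi_i-\tilde\phi_i$. Then
\begin{align*}
0\leq\int_X(f-\tilde f)(e^f-e^{\tilde f})\,\mu
&=\sum_i\frac1{V_i}\int_Xu_i\,(\omega_i^n-\tilde\omega_i^n)\\
&=-\sum_i\frac1{V_i}\sum_{p=0}^{n-1}\int_X\sqrt{-1}\,\partial u_i\wedge\bar\partial u_i\wedge\omega_i^p\wedge\tilde\omega_i^{n-1-p}\leq0.
\end{align*}
So each $u_i$ is constant, and $\sum_iu_i=f-\tilde f=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $\theta_i$ and $h$ as in Lemma~\ref{lem:reduction}. By Theorem~A$'$, the system \eqref{eq:MA} has a solution, and the forms $\theta_i+dd^c\phi_i$ are the same for all solutions. By Lemma~\ref{lem:reduction} they form the unique cKE $k$-tuple in the classes $(\alpha_i)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:C3} serves only to pass from the Laplacian bound to a H\"older bound on second derivatives. A reader who is willing to quote \cite{Wang} for this step, as is done in \cite{HWN} and \cite{Pingali}, can omit it.
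\end{remark}

\end{document}
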